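# Sharp $L^p$ bounds for maximal functions and Hilbert transforms along fully variable polynomial curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-flat polynomial curves $(P_x(t),Q_x(t))\in\mathbb R\times\mathbb R^n$ whose coefficients, in both components, are measurable functions of the first variable. For every $1<p<\infty$, the $L^p$ norm of the associated maximal operator is comparable to that of the one-dimensional maximal operator along $P_x$. In the plane, the same upper bound holds for the maximally truncated Hilbert transform. This extends the polynomial theorems of Lie and Wan. It also answers a question of Wan: along $(\sum_{k=2}^Na_k(x)t^k,\,t)$, uniform $L^p$ bounds hold if and only if $p>N-1$.

## 1. Introduction

Fix $n,N\ge1$ and write points of $\mathbb R\times\mathbb R^n$ as $(x,y)$. Let
$$\Gamma_x(t)=(P_x(t),Q_x(t)),\qquad P_x(t)=\sum_{k=1}^Na_k(x)t^k,\qquad Q_x(t)=\sum_{k=1}^Nb_k(x)t^k,$$
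where $a_k:\mathbb R\to\mathbb R$ and $b_k:\mathbb R\to\mathbb R^n$ are Borel functions. Define
$$M_\Gamma f(x,y)=\sup_{r>0}\frac1{2r}\int_{-r}^r|f((x,y)-\Gamma_x(t))|\,dt,$$
$$H^*_\Gamma f(x,y)=\sup_{0<r<R}\Big|\int_{r<|t|<R}f((x,y)-\Gamma_x(t))\,\frac{dt}t\Big|.$$
The operator $H_\Gamma^*$ dominates the principal value Hilbert transform $H_\Gamma$.

### Previous results

For non-flat plane curves, $M_\Gamma$ and $H_\Gamma$ are known to be bounded for all $1<p<\infty$, uniformly in the coefficients, in the following cases.

- $\Gamma_x=(t,Q_x(t))$ with $Q_x'(0)=0$. This is due to Lie [11], following work of Guo, Hickman, Lie and Roos [10] on $(t,u(x)t^\alpha)$. These papers also allow non-integer powers.
- $\Gamma_x=(P(t),u(x)t)$, with $P$ fixed and $P'(0)=0$. This is the main theorem of Wan [15].

To my knowledge these are the most general results for non-flat polynomial curves with measurable coefficients. In both, the first component is independent of $x$. Wan [15, §1.2] asks whether uniform estimates hold for $(P_x(t),t)$ with $P_x'(0)=0$ and otherwise arbitrary coefficients.

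In one dimension, Carbery, Ricci and Wright [7] studied
$$M_Pg(x)=\sup_{r>0}\frac1{2r}\int_{-r}^r|g(x-P_x(t))|\,dt$$
and its singular analogue. They proved uniform bounds for a fixed polynomial, and found the threshold $p=N$ for the supremum over all polynomials of degree $N$.

Flat curves such as $(t,u(x)t)$, and hybrid curves, pose a different problem, which is not treated here. See [2, 8, 12].

### New results

For a polynomial $R$, put $|R|_r=\max_{|t|\le r}|R(t)|$.

**Definition.** Let $0<\kappa\le1$. A pair $(P,Q)$ of real polynomials is *$\kappa$-non-flat* if
$$|P-cQ|_r\ge\kappa|P|_r\qquad\text{for all }c\in\mathbb R,\ r>0.$$
The family $\Gamma$ is *$\kappa$-non-flat* if $(P_x,\eta\cdot Q_x)$ is $\kappa$-non-flat for all $x\in\mathbb R$ and $\eta\in\mathbb R^n$.

In the plane, this says that the curve does not resemble a slanted line at any scale. By equivalence of norms on polynomials, it holds with $\kappa=\kappa(N)$ whenever $P_x$ and $Q_x$ share no monomial, that is, whenever
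$$a_k(x)b_k(x)=0\quad\text{for all }k,x.\tag{1}$$

We say that $\Gamma$ has *fixed directions* if each $b_k(x)$ is a multiple of a unit vector $e_k$ independent of $x$. This is automatic in the plane.

**Theorem 1.** Let $\Gamma$ be $\kappa$-non-flat and let $1<p<\infty$. Then
$$\|M_P\|_{L^p\to L^p}\le\|M_\Gamma\|_{L^p\to L^p}\le C_{N,p}\Big(\|M_P\|_{L^p\to L^p}+\log^{N+2}\frac2\kappa\Big).$$
If $\Gamma$ has fixed directions, the upper bound also holds for $H_\Gamma^*$.

Since $\|M_P\|_{L^p\to L^p}\ge1$, this determines the norm of $M_\Gamma$ up to constants depending on $N,p,\kappa$, for every choice of coefficients.

For $\mathsf A\subset\{1,\dots,N\}$, let $\mathcal P_{\mathsf A}=\operatorname{span}\{t^k:k\in\mathsf A\}$.

**Theorem 2.** Let $\Gamma$ be $\kappa$-non-flat. Let $T=M_\Gamma$ or, if $\Gamma$ has fixed directions, $T=H^*_\Gamma$. The bounds in (a) and (b) depend only on $N,p,\kappa$.

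**(a)** If $P_x$ is independent of $x$, then $T$ is bounded on $L^p$ for $1<p<\infty$.

**(b)** If each $P_x$ has at most $d\ge1$ nonzero coefficients, then $T$ is bounded on $L^p$ for $d<p<\infty$. If $d\ge2$, it also maps $L^{d,1}$ to $L^{d,\infty}$.

**(c)** The range in (b) is sharp. Let $\mathsf A,\mathsf B$ be disjoint, with $\#\mathsf A=d\ge2$. There is a planar $\Gamma$ with $P_x\in\mathcal P_{\mathsf A}$ and $Q_x\in\mathcal P_{\mathsf B}$ such that $M_\Gamma$ is not of weak type $(p,p)$ for any $p\le d$. The same holds for $H_\Gamma$, unless all exponents in $\mathsf A\cup\mathsf B$ are even, in which case $H_\Gamma=0$. If $1\in\mathsf B$, one may take $Q_x(t)=t$.

**Corollary 3.** Let $n=1$ and $1<p<\infty$.

**(i)** Let $P$ be fixed, and let $Q_x$ be any measurable linear combination of monomials absent from $P$. Along $(P(t),Q_x(t))$, both $M_\Gamma$ and $H_\Gamma^*$ have $L^p$ norm at most $C_{N,p}$.

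**(ii)** Let $N\ge2$. Along $(\sum_{k=2}^Na_k(x)t^k,\,t)$, each of $M_\Gamma,H_\Gamma,H^*_\Gamma$ is bounded on $L^p$ uniformly in the coefficients if and only if $p>N-1$.

This is immediate from (1) and Theorem 2. Wan's theorem is the case $Q_x=u(x)t$ of (i), and Lie's polynomial theorem is the case $P=t$. Part (ii) answers Wan's question.

We also obtain an extension of the one-dimensional Stein–Wainger theorem [14], which is the case $P(t)=t$ below.

**Corollary 4.** Let $\mathsf A\ne\emptyset$ and $\mathsf B$ be disjoint. The operator
$$g\mapsto\sup_{P\in\mathcal P_{\mathsf A},\,Q\in\mathcal P_{\mathsf B}}\ \sup_{0<r<R}\Big|\int_{r<|t|<R}g(x-P(t))e^{iQ(t)}\frac{dt}t\Big|$$
is bounded on $L^p(\mathbb R)$ for $\#\mathsf A<p<\infty$. If $P\in\mathcal P_{\mathsf A}$ is held fixed, it is bounded for $1<p<\infty$, uniformly in $P$.

### Method

For each $x$ we discard $O(1)$ dyadic scales near the zeros of $P_x$, in the spirit of [7]. These scales do not depend on $y$, so Minkowski's inequality reduces them to one dimension. They alone restrict the range of $p$.

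On the remaining scales we use the $TT^*$ scheme of Stein and Wainger [14], together with shifted maximal functions as in [10, 11]. The main new ingredient is Lemma 7. A non-flat curve is tangent to a coordinate axis at its base point, whereas an irreducible algebraic curve other than a line has only finitely many horizontal or vertical tangents. Semialgebraic geometry turns this qualitative fact into a uniform power saving. For another use of semialgebraic uniformity in oscillatory integrals, see [1].

## 2. Notation and two standard lemmas

Implicit constants depend only on $N$, the Lebesgue exponents, and auxiliary cutoffs and constants that are ultimately fixed in terms of $N$. Throughout, $1<p<\infty$.

We write $M$ and $H^*$ for the classical maximal function and maximal Hilbert transform on $\mathbb R$. In $\sup_I$, the set $I$ ranges over finite intervals of integers. Let $[T]_p$ be the best constant in
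$$\Big\|\Big(\sum_\nu|Tf_\nu|^2\Big)^{1/2}\Big\|_p\le[T]_p\Big\|\Big(\sum_\nu|f_\nu|^2\Big)^{1/2}\Big\|_p.$$
Thus $\|T\|_{L^p\to L^p}\le[T]_p$, with equality when $p=2$.

For $\theta\in C_c^\infty(\mathbb R)$ and $v\in\mathbb R^n$, the Fourier multiplier with symbol $\theta(v\cdot\eta)$ is
$$\theta(v\cdot D)F(y)=\int_{\mathbb R}F(y-zv)\check\theta(z)\,dz.$$

**Lemma 5** (cf. [10]). Let $v\in\mathbb R^n$, $L\ge1$, and $\tau=(\tau_\ell)_{\ell\in\mathbb Z}$ with $|\tau_\ell|\le L$. Set
$$U_{v,\tau}F(y)=\sup_\ell\int_{\mathbb R}|F(y-2^\ell(z+\tau_\ell)v)|\frac{dz}{1+z^2}.$$
Then $[U_{v,\tau}]_p\lesssim\log(2+L)$.

*Proof.* The case $v=0$ is trivial. Otherwise Fubini and scaling reduce us to $n=1$, $v=1$. We may restrict $\ell$ to a finite set. The kernels $K_\ell(y)=2^{-\ell}(1+(2^{-\ell}y-\tau_\ell)^2)^{-1}$ satisfy
$$\sum_\ell\int_{|y|>2|h|}|K_\ell(y-h)-K_\ell(y)|\,dy\lesssim\sum_\ell\min\Big(1,\frac{|h|}{2^\ell},\frac{L2^\ell}{|h|}\Big)\lesssim\log(2+L).$$

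We use the vector-valued Calderón–Zygmund theorem [3, 9]. It states that a Banach-valued convolution operator with Hörmander constant $C_1$, and with norm $C_2$ on one $L^q$, $1<q\le\infty$, has $L^p$ norm $O(C_1+C_2)$ for all $1<p<\infty$.

The map $F\mapsto(K_\ell*F)_\ell$ is bounded from $L^\infty$ to $L^\infty(\ell^\infty)$. Hence it maps $L^2$ to $L^2(\ell^\infty)$ with norm $O(\log(2+L))$. Its componentwise extension maps $L^2(\ell^2)$ to $L^2(\ell^2(\ell^\infty))$ with the same norm and Hörmander constant. A second application of the theorem finishes the proof. ∎

**Lemma 6.** Let $\psi\in C_c^\infty(\mathbb R\setminus\{0\})$, let $e$ be a unit vector, and put $\Delta_\nu=\psi(2^\nu e\cdot D)$. Then
$$\Big\|\Big(\sum_\nu|\Delta_\nu F|^2\Big)^{1/2}\Big\|_p\lesssim\|F\|_p,\qquad\Big\|\sup_I\Big|\sum_{\nu\in I}\Delta_\nu F_\nu\Big|\Big\|_p\lesssim\Big\|\Big(\sum_\nu|F_\nu|^2\Big)^{1/2}\Big\|_p.$$

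*Proof.* The first estimate is the Littlewood–Paley inequality on lines parallel to $e$. Its dual bounds the full sum $\sum_\nu\Delta_\nu F_\nu$. Now split $\nu$ into residue classes modulo a large constant. Within one class, each partial sum is a difference of two smooth low-pass multipliers applied to the full sum. It is therefore dominated by the maximal function, in the direction $e$, of the full sum. ∎

## 3. The oscillatory estimate

Fix $C_0\ge1$. Let $\Omega$ be the set of pairs $\omega=(P,Q)$ of real polynomials of degree at most $N$, vanishing at $0$, such that
$$C_0^{-1}\le|P'|\le C_0\ \text{ on }[1/2,2],\qquad C_0^{-1}\le|Q|_1\le C_0.$$
Let $\Omega_\kappa\subset\Omega$ consist of the $\kappa$-non-flat pairs. Both sets are compact. Put
$$J_\omega=P([1/2,2]),\qquad\gamma_\omega=Q\circ(P|_{[1/2,2]})^{-1}.$$
The set $\{(\omega,u):u\in J_\omega\}$ is compact, and $\gamma'_\omega(u)$ is continuous on it.

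We use three facts from real algebraic geometry [4, Chapter 2].

1. A set defined by a first-order formula in polynomial inequalities is semialgebraic (Tarski–Seidenberg).
2. The members of a semialgebraic family of subsets of $\mathbb R$ have a uniformly bounded number of components.
3. A positive semialgebraic function of $\sigma\in(0,1/2]$ is bounded below by a power of $\sigma$ near $0$.

Let $\omega\in\Omega$, $0<\sigma\le1/2$ and $\delta\ge0$. Define $E(\omega,\sigma,\delta)$ to be the set of $h\in\mathbb R$ for which there exist $\tilde\omega\in\Omega_\sigma$, $r\in[0,1]$, and a closed interval $J$ of length $\sigma$, such that
$$J\subset J_{\tilde\omega},\qquad h+rJ\subset J_\omega,\qquad|r\gamma_\omega'(h+ru)-\gamma'_{\tilde\omega}(u)|\le\delta\quad(u\in J).\tag{2}$$
These sets lie in a fixed bounded interval. By fact 1, they form a semialgebraic family in $(\omega,\sigma,\delta)$.

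**Lemma 7.** There is $N_0=N_0(N,C_0)$ such that
$$|E(\omega,\sigma,\sigma^{N_0-1})|\lesssim\sigma\qquad(\omega\in\Omega,\ 0<\sigma\le1/2).$$

*Proof. Step 1: $E(\omega,\sigma,0)$ is finite.* Write $\omega=(P,Q)$. Two polynomials in one variable are algebraically dependent, so there is an irreducible $F\in\mathbb R[X,Y]$ with $F(P,Q)\equiv0$. Since $P$ and $Q$ are nonconstant, $F_X$ and $F_Y$ are nonzero. They have lower degree than $F$, so $F$ is coprime to $F_XF_Y$. By Bézout's theorem, the set
$$Z=\{F=0\}\cap\{F_XF_Y=0\}$$
is finite.

Suppose (2) holds with $\delta=0$ and $\tilde\omega=(\tilde P,\tilde Q)$. Then $r\neq0$, because $\tilde Q$ is nonconstant. Integrating gives $\gamma_\omega(h+ru)=c+\gamma_{\tilde\omega}(u)$ on $J$, for some constant $c$. Hence
$$F\big(h+r\tilde P(t),\,c+\tilde Q(t)\big)=0\tag{3}$$
on an interval, and therefore identically in $t$. In particular, $F(h,c)=0$.

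Let $a$ and $b$ be the orders of vanishing of $\tilde P$ and $\tilde Q$ at $0$. They are different. Otherwise some $\tilde P-c'\tilde Q$ would vanish to higher order than $\tilde P$, contradicting non-flatness at small scales.

If $a<b$, the coefficient of $t^a$ in (3) gives $F_X(h,c)=0$. If $b<a$, the coefficient of $t^b$ gives $F_Y(h,c)=0$. In either case $(h,c)\in Z$, which proves Step 1.

*Step 2: a power bound.* Define
$$\delta_*(\sigma)=\inf\Big(\{1\}\cup\{\delta\ge0:\text{some }E(\omega,\sigma,\delta)\text{ contains a closed interval of length }\sigma\}\Big).$$
This function is semialgebraic and nondecreasing. We claim that it is positive.

If not, there are a fixed $\sigma$, a sequence $\delta_\nu\to0$, and intervals $[h_\nu,h_\nu+\sigma]\subset E(\omega_\nu,\sigma,\delta_\nu)$. We may assume that $\omega_\nu\to\omega$ and $h_\nu\to h$. For each $s\in[0,\sigma]$, the data $(\tilde\omega,r,J)$ in (2) associated with $h_\nu+s$ have a convergent subsequence. Passing to the limit gives $h+s\in E(\omega,\sigma,0)$, contradicting Step 1.

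By fact 3 and monotonicity, there is $N_0$ such that $\delta_*(\sigma)>\sigma^{N_0-1}$ on $(0,1/2]$. Every component of $E(\omega,\sigma,\sigma^{N_0-1})$ then has length at most $\sigma$. By fact 2, there are $O(1)$ components. ∎

**Proposition 8.** Let $\|w\|_{C^1([1/2,2])}\lesssim1$ and $\lambda\ge(2/\kappa)^{N_0}$. For Schwartz $g$,
$$\Big\|\sup_{\alpha>0}\ \sup_{(P,Q)\in\Omega_\kappa}\Big|\int_{1/2}^2g(x-\alpha P(t))e^{i\lambda Q(t)}w(t)\,dt\Big|\Big\|_{L^2_x}\lesssim\lambda^{-1/(6N_0)}\|g\|_2.$$

*Proof.* Put $\sigma=\lambda^{-1/N_0}\le\kappa/2$ and $\delta=\sigma^{N_0-1}$. Then $\Omega_\kappa\subset\Omega_\sigma$.

Linearize the supremum by measurable, finitely valued choices $\alpha_x$ and $\omega_x$. The resulting operator $T$ has kernel
$$k_x(z)=\alpha_x^{-1}\big(e^{i\lambda\gamma_{\omega_x}}w_x\big)\Big(\frac{x-z}{\alpha_x}\Big),$$
where $w_x$ is supported in $J_{\omega_x}$ and has bounded $C^1$ norm there.

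Let $K(x,x')=\int k_x\overline{k_{x'}}$ be the kernel of $TT^*$. Suppose $\alpha_{x'}\le\alpha_x$, and put $r=\alpha_{x'}/\alpha_x$ and $h=(x-x')/\alpha_x$. Substituting $z=x'-\alpha_{x'}u$ gives
$$K(x,x')=\frac1{\alpha_x}\int e^{i\lambda\Phi(u)}w_x(h+ru)\overline{w_{x'}(u)}\,du,\qquad\Phi(u)=\gamma_{\omega_x}(h+ru)-\gamma_{\omega_{x'}}(u).$$
The domain of integration is an interval of length $O(1)$, and it is empty unless $|h|\le C$.

Let $E_x=E(\omega_x,\sigma,\delta)$ and suppose $h\notin E_x$. By fact 2, the domain splits into $O(1)$ intervals on each of which $\Phi'$ is monotone and either $|\Phi'|\le\delta$ or $|\Phi'|>\delta$. Intervals of the first kind have length at most $\sigma$, by the definition of $E_x$. Intervals of the second kind contribute $O((\lambda\delta)^{-1})=O(\sigma)$, by van der Corput's lemma [13, Chapter VIII].

Using the trivial bound when $h\in E_x$, we obtain
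$$|K(x,x')|\lesssim\alpha_x^{-1}\big(\sigma\mathbf 1_{|h|\le C}+\mathbf 1_{E_x}(h)\big).$$
The set $E_x$ does not depend on $x'$, and $|E_x|\lesssim\sigma$ by Lemma 7. The symmetry of $|K|$ and Hölder's inequality now give
$$\|T^*g\|_2^2\le2\iint_{\alpha_{x'}\le\alpha_x}|K(x,x')g(x)g(x')|\,dx'dx\lesssim\sigma^{1/3}\int|g|\,(M|g|^{3/2})^{2/3}\lesssim\sigma^{1/3}\|g\|_2^2.\qquad∎$$

## 4. The good scales

Choose $0\le\chi\in C_c^\infty((1/2,2))$ with $\sum_j\chi(2^{-j}t)=1$ for $t>0$. Put
$$A_jf(x,y)=\int f((x,y)-\Gamma_x(2^jt))\frac{\chi(|t|)}{|t|}dt,\qquad H_jf(x,y)=\int f((x,y)-\Gamma_x(2^jt))\frac{\chi(|t|)}{t}dt.$$

Call $j$ *good for $x$* if $P_x$ has no complex zero $z$ with $2^j/(8N)<|z|<8N2^j$. If $P_x\equiv0$, call every $j$ good. Let $G(x)$ be the set of good $j$. Then
$$\#(\mathbb Z\setminus G(x))\lesssim1.\tag{4}$$

This section proves the following estimate, which holds for every $1<p<\infty$.

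**Proposition 9.** Let $\Gamma$ be $\kappa$-non-flat, and put $\Lambda=\log^{N+2}(2/\kappa)$. Then
$$\Big\|\sup_{j\in G(x)}|A_jf|\Big\|_p\lesssim\Lambda\|f\|_p.\tag{5}$$
If $\Gamma$ has fixed directions, then also
$$\Big\|\sup_I\Big|\sum_{j\in I\cap G(x)}H_jf\Big|\Big\|_p\lesssim\Lambda\|f\|_p.\tag{6}$$

We may restrict $j$ to a finite range $|j|\le j_*$, provided the bounds are independent of $j_*$. We may also take $f$ to be Schwartz. Indeed, (5) then extends to nonnegative lower semicontinuous functions by monotone convergence, and to Borel functions by majorization. After that, (6) extends by density.

We may further assume that $P_x\not\equiv0$ for all $x$. The values of the operators at $(x,y)$ involve only the curve $\Gamma_x$, so the set $\{x:P_x\equiv0\}$ can be treated separately. On that set, apply the result to $(\varepsilon t^{N+1},Q_x(t))$, which satisfies (1) and has only good scales. Then let $\varepsilon\to0$ and use Fatou's lemma.

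### 4.1. The first component

Let $\alpha_j(x)$ be the power of $2$ with $\alpha_j(x)\le|P_x|_{2^j}<2\alpha_j(x)$.

**Lemma 10.** For $j\in G(x)$ and $2^{j-1}\le|t|\le2^{j+1}$,
$$|P_x(t)|\sim|tP_x'(t)|\sim\alpha_j(x).\tag{7}$$
Moreover,
$$\sup_I\Big|\sum_{j\in I\cap G(x)}\int g(x-P_x(2^jt))\frac{\chi(|t|)}tdt\Big|\lesssim\mathcal Kg(x):=H^*g(x)+Mg(x).\tag{8}$$

*Proof.* Write $P=P_x=c\prod_z(t-z)$, with zeros counted by multiplicity. Let $l\ge1$ be the number of zeros with $|z|<2^j$, and put
$$\epsilon(t)=\sum_{z\ne0}\min(|t/z|,|z/t|).$$
In the stated range, $\epsilon(t)\le1/4$. Since $tP'/P=\sum_zt/(t-z)$, we have
$$\Big|\frac{tP'(t)}{P(t)}-l\Big|\le2\epsilon(t)\le\frac12.\tag{9}$$
Also $|P(t)|\sim|c|\prod_z\max(2^j,|z|)\sim|P|_{2^j}$. This proves (7). A change of variables then gives
$$\int_{2^{j-1}\le|t|\le2^{j+1}}|g(x-P(t))|\frac{dt}{|t|}\lesssim Mg(x).\tag{10}$$

By (4), it suffices to prove (8) for a block $[j_1,j_2]$ of consecutive good integers. On such a block $l$ is constant. Put $r=2^{j_1}$ and $R=2^{j_2}$. By (10), the sum equals
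$$\int_{r<|t|<R}g(x-P(t))\frac{dt}t+O(Mg(x)).$$
Since $\sum_j\sup_{|t|\sim2^j}\epsilon(t)\lesssim1$, estimates (9) and (10) allow us to replace $1/t$ by $P'(t)/(lP(t))$, with another error $O(Mg(x))$. This leaves
$$\frac1l\Big(\int_{P(r)}^{P(R)}-\int_{P(-r)}^{P(-R)}\Big)g(x-s)\frac{ds}s.$$

The polynomial $P$ has constant sign on each of $[r,R]$ and $[-R,-r]$. By (7), the limits $P(-r),P(-R)$ may therefore be replaced by $\pm P(r),\pm P(R)$, with a common sign, at cost $O(Mg(x))$. With the plus sign, the two integrals cancel. With the minus sign, they form a truncated Hilbert transform, up to sign. ∎

Cotlar's inequality, the Fefferman–Stein inequality and the $\ell^2$-valued bound for the Hilbert transform give $[\mathcal K]_p\lesssim1$; see [9].

### 4.2. Frequency pieces

A *filter* is a family of operators of the form
$$\Theta_{j,m}F(x,\cdot)=\prod_{k=1}^N\theta_k\big(2^{jk-m}b_k(x)\cdot D\big)F(x,\cdot),\qquad\theta_k\in C_c^\infty(\mathbb R).$$
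They act in $y$, with $x$ frozen. We call the family a *band filter* if some $\theta_{k_0}$ vanishes near $0$. Only finitely many cutoffs, determined by $N$, will occur.

Let $w$ be supported in $1/2\le|t|\le2$, with $\|w\|_{C^1}\lesssim1$. For $0\le s\le1$, put
$$T_j^sf(x,y)=\mathbf 1_{G(x)}(j)\int f\big(x-P_x(2^jt),\,y-sQ_x(2^jt)\big)w(t)\,dt.$$

**Lemma 11.** Let $\mathfrak Mf=\sup_j|\Theta_{j,m}T_j^sf|$ and $m_+=\max(m,0)$.

**(i)** For every filter, $[\mathfrak M]_p\lesssim(1+m_+)^{N+1}$.

**(ii)** For a band filter, $s=1$ and $2^m\ge(2/\kappa)^{N_0}$, we have $[\mathfrak M]_p\lesssim2^{-\varepsilon m}$, where $\varepsilon=\varepsilon(N,p)>0$.

*Proof.* We treat the part $t>0$. The part $t<0$ is identical.

(i) For good $j$, the function $\Theta_{j,m}T^s_jf(x,y)$ equals
$$\int\!\!\int_{\mathbb R^N}f\Big(x-P_x(2^jt),\ y-\sum_k2^{jk-m}(z_k+s2^mt^k)b_k(x)\Big)\prod_k\check\theta_k(z_k)\,dz\ w(t)\,dt.$$
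Put $L=2^{m_+}$. For $\mu\in\mathbb Z$, let
$$J_\mu=\{t\in[1/2,2]:\ \mu\le LP_x(2^jt)/\alpha_j(x)<\mu+1\}.$$
By (7), this is an interval of length $O(1/L)$, and it is empty unless $|\mu|\le CL$. Choose $t_\mu=t_\mu(x,j)\in J_\mu$, with $t_\mu=1$ if $J_\mu$ is empty.

On $J_\mu$ we have $s2^mt^k=s2^mt_\mu^k+O(1)$. After translating $z$, the contribution of $J_\mu$ is at most a constant times
$$\int_{\mathbb R^N}\int_{J_\mu}\Big|f\Big(x-P_x(2^jt),\ y-\sum_k2^{jk-m}(z_k+s2^mt_\mu^k)b_k(x)\Big)\Big|\,dt\prod_k\frac{dz_k}{1+z_k^2}.$$

Let $V_\mu$ be the operator of Lemma 5 in the $x$ variable, with $v=1$ and constant shift $\mu$. Substitute $P_x(2^jt)=\alpha_j(x)L^{-1}(\mu+u)$, where $0\le u<1$. Since $\alpha_j(x)/L$ is a power of $2$, the inner integral is bounded by $CL^{-1}V_\mu f$, evaluated at $x$ and the displayed second argument. Hence
$$\mathfrak Mf(x,\cdot)\lesssim\frac1L\sum_{|\mu|\le CL}U_{b_1(x),\tau^1}\cdots U_{b_N(x),\tau^N}\big[V_\mu f(x,\cdot)\big].$$
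Here $\tau^k_{jk-m}=s2^mt_\mu(x,j)^k$ for good $j$, and all other entries of $\tau^k$ are $0$. These sequences depend on $x$ and $\mu$, but not on $y$ or $f$, and their entries are $O(L)$.

Apply Lemma 5 $N$ times in $y$ for fixed $x$, and then once in $x$. This proves (i).

(ii) Let $\hat f$ denote the Fourier transform in $y$. The transform of $\Theta_{j,m}T_j^1f$ is
$$\mathbf 1_{G(x)}(j)\prod_k\theta_k\big(2^{jk-m}b_k(x)\cdot\eta\big)\int\hat f(x-P_x(2^jt),\eta)e^{-i\eta\cdot Q_x(2^jt)}w(t)\,dt.$$
For fixed $(x,\eta)$, the factor with index $k_0$ is nonzero for only $O(1)$ values of $j$.

When the prefactor is nonzero, all coefficients of $2^{-m}\eta\cdot Q_x(2^jt)$ are $O(1)$, and the coefficient of $t^{k_0}$ has size $\sim1$. Non-flatness is invariant under rescaling $t$ and rescaling either component. So (7) gives
$$\big(\alpha_j(x)^{-1}P_x(2^j\cdot),\ -2^{-m}\eta\cdot Q_x(2^j\cdot)\big)\in\Omega_\kappa$$
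for a suitable $C_0=C_0(N)$. This choice of $C_0$ fixes $N_0$.

Apply Proposition 8 with $\lambda=2^m$ for each $\eta$. Plancherel's theorem gives
$$\|\mathfrak Mf\|_2^2\le\sum_j\|\Theta_{j,m}T^1_jf\|_2^2\lesssim2^{-m/(3N_0)}\|f\|_2^2.$$
Thus $[\mathfrak M]_2\lesssim2^{-m/(6N_0)}$. The quantity $[\mathfrak M]_q$ is the norm of a linear map $L^q(\ell^2)\to L^q(\ell^2(\ell^\infty))$, so interpolation with (i) proves (ii). ∎

The next lemma passes from suprema over scales to sums over scales. It is the only place where fixed directions are used.

**Lemma 12.** Suppose $\Gamma$ has fixed directions. Let $\Theta_{j,m}$ be a band filter, and let $R_j$ be linear operators that commute with $x$-independent Fourier multipliers in $y$. Put $\mathfrak Rf=\sup_j|\Theta_{j,m}R_jf|$. Then
$$\Big\|\sup_I\Big|\sum_{j\in I}\Theta_{j,m}R_jf\Big|\Big\|_p\lesssim[\mathfrak R]_p\|f\|_p.$$

*Proof.* Choose $\psi\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to $1$ on the support of $\theta_{k_0}(c\,\cdot)$ for every $1\le|c|\le2$. Let $\Delta_\nu=\psi(2^\nu e_{k_0}\cdot D)$.

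Fix $x$. If $b_{k_0}(x)=0$, all terms vanish. Otherwise put $\nu(j)=jk_0-m+\lfloor\log_2|b_{k_0}(x)|\rfloor$. This is strictly increasing in $j$, and
$$\Theta_{j,m}R_jf(x,\cdot)=\Delta_{\nu(j)}\big[\Theta_{j,m}R_j\Delta_{\nu(j)}f(x,\cdot)\big].$$
The second estimate of Lemma 6 bounds the $L^p_y$ norm of the maximal partial sum by a constant times
$$\Big\|\Big(\sum_\nu|\mathfrak R\Delta_\nu f(x,\cdot)|^2\Big)^{1/2}\Big\|_{L^p_y}.$$
Take the $L^p$ norm in $x$. The definition of $[\mathfrak R]_p$ and the first estimate of Lemma 6 finish the proof. ∎

### 4.3. Proof of Proposition 9

Fix $\varphi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Let $S_{j,m}$ be the filter with every $\theta_k=\varphi$. Changing one factor at a time shows that $S_{j,m}-S_{j,m-1}$ is a sum of $N$ band filters $\Theta_{j,m}$. Likewise, $S_{j,0}-S_{j+1,0}$ is a sum of $N$ band filters $\Theta_{j,0}$.

Take $w=\chi(|t|)/|t|$ for (5), and $w=\chi(|t|)/t$ for (6). Pointwise,
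$$T_j^1f=S_{j,0}T_j^1f+\sum_{m\ge1}(S_{j,m}-S_{j,m-1})T_j^1f.\tag{11}$$
The bounds of Lemma 11 for these terms add up to at most a constant times
$$\sum_{0\le m\le N_0\log_2(2/\kappa)}(1+m)^{N+1}+\sum_{m\ge1}2^{-\varepsilon m}\lesssim\Lambda.$$
This proves (5). Together with Lemma 12, it also bounds the contribution to (6) of the terms $m\ge1$ in (11).

For the remaining term, write
$$S_{j,0}T_j^1f=S_{j,0}T_j^0f+\sum_{m\le0}(S_{j,m}-S_{j,m-1})(T_j^1-T_j^0)f.\tag{12}$$
We use the identity
$$e^{-i\eta\cdot Q_x(2^jt)}-1=-i\,2^m\sum_k\big(2^{jk-m}b_k(x)\cdot\eta\big)\,t^k\int_0^1e^{-is\eta\cdot Q_x(2^jt)}ds.$$
It shows that $S_{j,m}(T_j^1-T_j^0)f\to0$ as $m\to-\infty$, which justifies (12). It also expresses the $m$-th term of (12) as $-i2^m$ times a sum of $N^2$ terms $\int_0^1\Theta_{j,m}T_j^sf\,ds$, with band filters and weights $t^kw(t)$. By Lemmas 11(i) and 12, these terms contribute $O(\sum_{m\le0}2^m\|f\|_p)$ to (6).

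It remains to treat $S_{j,0}T_j^0f$. Put $\Sigma_j=\sum_{-j_*\le j'\le j}T^0_{j'}$. Summation by parts gives
$$\sum_{j=j_1}^{j_2}S_{j,0}T_j^0=S_{j_2+1,0}\Sigma_{j_2}-S_{j_1,0}\Sigma_{j_1-1}+\sum_{j=j_1}^{j_2}(S_{j,0}-S_{j+1,0})\Sigma_j.\tag{13}$$
By (8), $|\Sigma_jf|\lesssim\mathcal Kf$, where $\mathcal K$ acts in $x$. For every filter, therefore,
$$\sup_{j,j'}|\Theta_{j,0}\Sigma_{j'}f(x,\cdot)|\lesssim U_{b_1(x),0}\cdots U_{b_N(x),0}\big[\mathcal Kf(x,\cdot)\big].$$
By Lemma 5 and the bound $[\mathcal K]_p\lesssim1$, the operator on the left has $[\,\cdot\,]_p\lesssim1$. This bounds the boundary terms in (13) directly, and the last sum through Lemma 12. This proves (6). ∎

## 5. The bad scales and the positive results

Put
$$\mathcal Bf(x,y)=\sum_{j\notin G(x)}A_j|f|(x,y).$$
We have $M_\Gamma f\lesssim\sup_jA_j|f|$ and
$$H_\Gamma^*f\lesssim\sup_I\Big|\sum_{j\in I}H_jf\Big|+\sup_jA_j|f|.$$
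Thus each operator is dominated by $\mathcal Bf$ plus the operators in Proposition 9. It remains to estimate $\mathcal B$.

Let $F(x)=\|f(x,\cdot)\|_{L^p_y}$. The bad scales do not depend on $y$, so Minkowski's inequality gives
$$\|\mathcal Bf(x,\cdot)\|_{L^p_y}\le\sum_{j\notin G(x)}\int F(x-P_x(2^jt))\frac{\chi(|t|)}{|t|}dt.\tag{14}$$

**Proof of Theorem 1.** By (4), the right side of (14) is $O(M_PF(x))$. This proves the upper bounds.

For the lower bound, take $f_\rho=g\otimes\mathbf 1_{[-\rho,\rho]^n}$. For every $x$ and every $y'\in(-1,1)^n$,
$$\liminf_{\rho\to\infty}M_\Gamma f_\rho(x,\rho y')\ge M_Pg(x).$$
Fatou's lemma gives $\|M_Pg\|_p\le\|M_\Gamma\|_{L^p\to L^p}\|g\|_p$. ∎

**Proof of Theorem 2(a).** If $P_x$ is fixed, the right side of (14) is a sum of $O(1)$ convolutions with measures of mass $O(1)$. ∎

**Proof of Theorem 2(b).** If $d=1$, there are no bad scales. Let $d\ge2$. For a bad $j$, put
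$$R(t)=P_x(2^jt)/|P_x|_{2^j}=\sum_ac_at^a,$$
a sum of at most $d$ terms. Then
$$t^kR^{(k)}(t)=\sum_aa(a-1)\cdots(a-k+1)\,c_at^a,\qquad1\le k\le d.$$
The matrix of this system is row-equivalent to the Vandermonde matrix $(a^k)$, so it is injective. Hence $\max_{1\le k\le d}|R^{(k)}(t)|\gtrsim1$ for $1/2\le|t|\le2$.

Split this range into $O(1)$ intervals, on each of which one of these derivatives is bounded below. The standard sublevel estimate [6] states that $|\{|\phi|\le\epsilon\}|\lesssim_k\epsilon^{1/k}$ on an interval where $|\phi^{(k)}|\ge1$. Applied to $\phi=R'$, it gives
$$|\{1/2\le|t|\le2:\ |R'(t)|\le\epsilon\}|\lesssim\epsilon^{1/(d-1)}\qquad(0<\epsilon\le1).\tag{15}$$

Write $\mathcal B=\sum_{\ell\ge0}\mathcal B_\ell$, where in $\mathcal B_\ell$ the integration is restricted to
$$2^{-\ell-1}<\min(1,|R'(t)|)\le2^{-\ell}.$$
Consider the corresponding piece of the right side of (14). It is $O(2^\ell MF(x))$, because $R$ is bounded on $[-2,2]$ and at most $N$-to-one. By (15), it is also $O(2^{-\ell/(d-1)}\|F\|_\infty)$. Marcinkiewicz interpolation in one dimension, followed by Minkowski's inequality as in (14), yields
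$$\|\mathcal B_\ell f\|_q\lesssim2^{\ell\frac{d-q}{q(d-1)}}\|f\|_q\qquad(1<q<\infty).\tag{16}$$
For $q>d$, these bounds are summable.

At the endpoint we use Bourgain's interpolation argument [5]. Let $f=\mathbf 1_E$ and $\lambda>0$. By (15),
$$\sum_{\ell\ge\ell_0}\mathcal B_\ell f\le C2^{-\ell_0/(d-1)}.$$
Choose the least $\ell_0\ge0$ for which the right side is at most $\lambda/2$. If $\ell_0=0$, the set $\{\mathcal Bf>\lambda\}$ is empty. Otherwise $2^{\ell_0/(d-1)}\lesssim\lambda^{-1}$, and (16) with $q=3/2$ gives
$$|\{\mathcal Bf>\lambda\}|\lesssim\lambda^{-q}\,2^{\ell_0(d-q)/(d-1)}|E|\lesssim\lambda^{-d}|E|.$$
Since $d>1$, this restricted weak type bound implies $\mathcal B:L^{d,1}\to L^{d,\infty}$. The good scales are bounded on $L^d$ by Proposition 9. ∎

**Proof of Corollary 4.** Linearize the supremum over $P,Q$ by measurable choices $P_x,Q_x$. These satisfy (1). For $f_\rho(x,y)=g(x)e^{-iy}\mathbf 1_{[-\rho,\rho]}(y)$ and $|y'|<1$,
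$$\liminf_{\rho\to\infty}H^*_\Gamma f_\rho(x,\rho y')\ge\sup_{0<r<R}\Big|\int_{r<|t|<R}g(x-P_x(t))e^{iQ_x(t)}\frac{dt}t\Big|.$$
Apply Fatou's lemma and Theorem 2(a) or 2(b). ∎

## 6. Sharpness

**Proof of Theorem 2(c).** By invertibility of the Vandermonde matrix, there is $R\in\mathcal P_{\mathsf A}$ with
$$R(1)=1,\qquad R'(1)=\dots=R^{(d-1)}(1)=0.$$
The polynomial $1-R$ has at most $d+1$ terms. By Descartes' rule of signs, its zero at $1$ has order exactly $d$, and its $d+1$ coefficients are nonzero and alternate in sign.

Take $P_x=xR$, so that $x-P_x(t)=x(1-R(t))$. Let
$$g(z)=|z|^{-1/d}\Big(\log\frac1{|z|}\Big)^{-1}\mathbf 1_{0<|z|<1/4}.$$
Since $d\ge2$, we have $g\in L^p$ for all $p\le d$. For $x\in[1,2]$, the function $t\mapsto g(x(1-R(t)))$ is supported in a compact subset of $\mathbb R\setminus\{0\}$. Near $t=1$ it is comparable to $\big(|t-1|\log(1/|t-1|)\big)^{-1}$, so its integral there diverges.

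Choose $g_\nu\in C_c^\infty$ with $0\le g_\nu\uparrow g$. Choose $0\le h\in C_c^\infty((-2,-1/2))$ equal to $1$ near $-1$. The functions $f_\nu=g_\nu\otimes h$ are bounded in $L^p$ for $p\le d$. It suffices to show that their images tend to infinity on a set of positive measure.

*Case 1: $\mathsf B$ contains an odd number $b$.* Take $Q_x=t^b$, with $b=1$ if $1\in\mathsf B$. For small $|y|$, the factor $h(y-t^b)$ vanishes for $t\le0$ and equals $1$ near $t=1$. Hence $M_\Gamma f_\nu$ and $H_\Gamma f_\nu$ both tend to infinity on a fixed rectangle.

*Case 2: $\mathsf B$ contains no odd number.* Take $Q_x=0$. Then $M_\Gamma f_\nu\to\infty$ for $x\in[1,2]$ and $y$ near $-1$.

Suppose in addition that $\mathsf A$ contains an odd number. Then $1-R(-t)$ has the same constant term as $1-R(t)$ and at least one coefficient of the opposite sign, so its coefficients do not alternate. By Descartes' rule, every negative zero of $1-R$ has order less than $d$. The contribution of $t<0$ to $H_\Gamma f_\nu$ therefore stays bounded, while that of $t>0$ tends to $+\infty$. ∎
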